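# Non-equivalence of action and energy ground states for rotating defocusing nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the defocusing nonlinear Schrödinger equation in a trap, Liu, Wang and Zhao proved that action and energy ground states coincide in the absence of rotation. With rotation they obtained a conditional equivalence and numerical evidence that it can fail. We prove that it does fail, and that failure is typical in two dimensions. For every admissible nonzero rotation speed, every power nonlinearity and a class of traps of quadratic to quartic growth, action ground states with different vortex numbers coexist at infinitely many chemical potentials. For a generic trap, each such transition produces an interval of masses whose energy ground states are not action ground states. The main tool is a Liouville theorem for the Painlevé-type equation that governs the edge of the condensate. For the unperturbed harmonic trap we also prove non-equivalence at almost every small speed in every dimension $d\ge2$ and, in the cubic case, at every speed close to the trap frequency.

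**Keywords:** rotating nonlinear Schrödinger equation; action ground state; energy ground state; vortex number; Painlevé equation.

**AMS Subject Classification:** 35Q55, 35B38, 35B53, 35Q56

## 1. Introduction

A trapped repulsive Bose–Einstein condensate, seen in a frame turning at speed $\Omega\ge0$, is modelled by the rotating nonlinear Schrödinger equation
$$i\partial_t\psi=-\tfrac12\Delta\psi+V(x)\psi+|\psi|^{p-1}\psi-\Omega L_z\psi,\qquad x\in\mathbb R^d .\tag{1.1}$$
Here $d\geq2$, $1<p<\frac{d+2}{d-2}$ (any $p>1$ if $d=2$), $V$ is a confining potential and $L_z=i(x_2\partial_{1}-x_1\partial_{2})=-i\partial_\theta$. The mass, angular momentum and energy are
$$M(\phi)=\int|\phi|^2,\quad L(\phi)=\int\bar\phi L_z\phi,\quad E(\phi)=\int\Big(\tfrac12|\nabla\phi|^2+V|\phi|^2+\tfrac2{p+1}|\phi|^{p+1}\Big)-\Omega L(\phi).$$
A standing wave $e^{-i\mu t}\phi(x)$ with chemical potential $\mu$ satisfies
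$$-\tfrac12\Delta\phi+V\phi+|\phi|^{p-1}\phi-\Omega L_z\phi=\mu\phi .\tag{1.2}$$

Two kinds of ground state are in use. An *energy ground state* minimizes $E$ at a given mass $m>0$. An *action ground state* minimizes $S_\mu=E-\mu M$ among the nonzero solutions of (1.2). Let $\lambda_0$ be the lowest eigenvalue of $-\frac12\Delta+V-\Omega L_z$. For $\mu>\lambda_0$, the action ground states are exactly the unconstrained minimizers of $S_\mu$ [17, 19]. We therefore put
$$\mathcal A_\mu=\operatorname{argmin}S_\mu,\qquad \mathcal B_m=\operatorname*{argmin}_{M=m}E,\qquad \mathcal N_\mu=M(\mathcal A_\mu),\qquad \mathcal N=\bigcup_{\mu>\lambda_0}\mathcal N_\mu .$$

Liu, Wang and Zhao [17], whose frequency $\omega$ is our $-\mu$, proved that
$$\mathcal A_\mu=\bigcup_{m\in\mathcal N_\mu}\mathcal B_m\qquad(\mu>\lambda_0).\tag{1.3}$$
The two notions are thus completely equivalent if and only if
$$\mathcal N=(0,\infty).\tag{1.4}$$
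They established (1.4) for $\Omega=0$ and left it undecided for $\Omega>0$. Their computations for a planar harmonic trap show intervals missing from $\mathcal N$ at values of $\mu$ where the number of vortices changes. The subsequent work [18] analyses the numerical method. Failure of equivalence is known in other settings, such as focusing equations [6] and defocusing equations on metric graphs (see the discussion in [7]). For (1.1), we know of no earlier proof for any choice of $V$, $p$ and $\Omega$.

We call a nonempty open subinterval of $(0,\infty)\setminus\mathcal N$ a *mass gap*. Our results fall into two groups.

For $d=2$, every $p>1$, and every $V$ and $\Omega>0$ satisfying Assumption 2.1 (which covers the three families of traps named in [17], at all admissible speeds):

- For large $\mu$, action ground states do not vanish on the Thomas–Fermi boundary, and their degree on it obeys Feynman's rule (Theorem 3.1).
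- There is an unbounded set of *transition points* $\mu$, at which action ground states with different vortex numbers coexist (Theorem 3.2).
- After an arbitrarily small random perturbation of $V$, almost surely every transition point produces a mass gap (Theorem 4.1). Hence (1.4) fails for an open dense set of potentials, and generically there are infinitely many gaps (Corollary 4.3).

For the unperturbed potential $V=\frac12|x|^2$:

- For every $d\ge2$ and every admissible $p$, (1.4) fails for all small $\Omega>0$ outside a set of Hausdorff dimension at most $1/2$ (Theorem 5.1).
- For $p=3$ and $d=2,3$, (1.4) fails for every $\Omega$ close to $1$, with an explicit mass gap (Theorem 5.4).

The first group of results rests on a topological argument. Since zeros cannot cross the edge of the condensate, the vortex number is constant along continuous families of ground states. It also tends to infinity with $\mu$, so the ground states must jump.

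A surface barrier for vortices is familiar in physics [2]. Rigorous results excluding vortices from the low-density region concern speeds below the first critical one [1, 13]. Bulk vortices have been counted near that speed [11] and, to leading order, far above it [5, 12]. We need an exactly defined integer at fixed $\Omega$, with unboundedly many vortices present. We obtain it by classifying the minimal solutions of the limit equation at the edge (Proposition 3.3). For $p=3$ this is the vector Painlevé equation studied in [4, 21]. The classification appears to be new.

Section 2 collects the setting and three elementary lemmas. Section 3 treats vortex transitions, Section 4 turns them into mass gaps, and Section 5 deals with the harmonic potential. Section 6 states what remains open. The one-dimensional edge profile is constructed in the Appendix.

## 2. Preliminary

### 2.1. Setup and assumption

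Throughout, $V\in C^2(\mathbb R^d)$ and $V-\frac{\gamma^2}2(x_1^2+x_2^2)\to\infty$ as $|x|\to\infty$ for some $\gamma>\Omega$. We call such speeds $\Omega$ *admissible*. The energy space $X=\{\phi\in H^1:\int|V||\phi|^2<\infty\}$ embeds compactly in $L^2$ and $L^{p+1}$. Young's inequality gives
$$|\Omega L(\phi)|\le\frac\Omega\gamma\int\Big(\tfrac12|\nabla\phi|^2+(V+C)|\phi|^2\Big).$$
So the quadratic part of $E$, plus a large multiple of $M$, is the square of an equivalent norm on $X$. The $L^{p+1}$ term controls the mass on bounded sets, and hence $S_\mu(\phi)\ge c\|\phi\|_X^2-C$, locally uniformly in the parameters. In particular $\mathcal A_\mu$ and $\mathcal B_m$ are nonempty. We have $\mathcal A_\mu=\{0\}$ for $\mu\le\lambda_0$, and $0\notin\mathcal A_\mu$ for $\mu>\lambda_0$.

For $d=2$, set $A(x)=\Omega(-x_2,x_1)$ and $U=V-\frac12\Omega^2|x|^2$. Then
$$S_\mu(\phi)=\int\Big(\tfrac12|(\nabla-iA)\phi|^2+(U-\mu)|\phi|^2+\tfrac2{p+1}|\phi|^{p+1}\Big).$$
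Solutions of (1.2) are $C^2$, and their current $\mathbf j(\phi)=\operatorname{Im}\big(\bar\phi(\nabla-iA)\phi\big)$ is divergence free. Sections 3 and 4 use the following hypothesis.

**Assumption 2.1.** $d=2$, $\Omega>0$, and there are $q\in[2,4]$ and $c,C>0$ such that, for large $|x|$,
$$x\cdot\nabla U(x)\ge c|x|^q,\qquad |D^2U(x)|\le C|x|^{q-2}.$$

This holds at every admissible $\Omega>0$ for harmonic potentials (isotropic or not), harmonic-plus-lattice potentials and harmonic-plus-quartic potentials. It is preserved on adding any $W\in C_b^2$, the space of real $C^2$ functions that are bounded together with their first two derivatives.

We shall twice use the Lassoued–Mironescu splitting [14]. Put
$$P(w)=\tfrac2{p+1}(|w|^{p+1}-1)-(|w|^2-1),$$
so that $P(w)\asymp(1-|w|)^2$ for $|w|\le1$. Let $f>0$ solve $-\frac12\Delta f+c(x)f+f^p=0$. The integrand $\frac12|\nabla u|^2+c(x)|u|^2+\frac2{p+1}|u|^{p+1}$ at $u=fw$, minus its value at $u=f$, equals
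$$f^2\Big(\tfrac12|\nabla w|^2+f^{p-1}P(w)\Big)+\tfrac12\operatorname{div}\big((|w|^2-1)f\nabla f\big).\tag{2.1}$$

### 2.2. The set of masses

The first two lemmas are variants of results in [17, Section 4.1].

**Lemma 2.2 (Compactness).** *Let $\mu_n\to\mu$, $\Omega_n\to\Omega$ and $\|V_n-V\|_\infty\to0$. Any sequence of minimizers of the corresponding actions has a subsequence converging in $X$ to an element of $\mathcal A_\mu$. If $d=2$, the convergence is also locally uniform.*

*Proof.* The sequence is bounded in $X$, and the actions converge uniformly on bounded sets. It is therefore a minimizing sequence for $S_\mu$. By the compact embeddings and weak lower semicontinuity, a weak limit is a minimizer and the equivalent norms converge. This gives strong convergence. If $d=2$, the equation bounds the sequence in $H^2_{\rm loc}$. ∎

**Lemma 2.3 (Gap criterion).** *If $\mu<\mu'$, then $\max\mathcal N_\mu\le\min\mathcal N_{\mu'}$. Also $\min\mathcal N_\mu\to\infty$ as $\mu\to\infty$. If the compact set $\mathcal N_\mu$ is disconnected, there is a mass gap with both endpoints in $\mathcal N_\mu$.*

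*Proof.* Let $\phi\in\mathcal A_\mu$ and $\phi'\in\mathcal A_{\mu'}$. Adding $S_\mu(\phi)\le S_\mu(\phi')$ and $S_{\mu'}(\phi')\le S_{\mu'}(\phi)$ gives $M(\phi)\le M(\phi')$. Next,
$$(\mu-\lambda_0)M(\phi)\ge-S_\mu(\phi)\ge\mu M(\psi)-E(\psi)$$
for every $\psi\in X$, which gives the limit. By the monotonicity just proved, a bounded component of $\mathbb R\setminus\mathcal N_\mu$ meets no $\mathcal N_{\mu'}$. ∎

The third lemma is a Sard-type statement in the spirit of [3, 8]. Its proof uses Minty's parametrization of a monotone relation.

**Lemma 2.4.** *Let $F,B:X\to\mathbb R$. Let $Z$ be the set of $t\in\mathbb R$ such that, for some $\mu$, the functional $F+tB-\mu M$ has two minimizers with the same mass and different values of $B$. Then $Z$ has Hausdorff dimension at most $1/2$.*

*Proof.* Fix rationals $a<b$. Consider the triples $(t,\mu,m)$ for which there are two minimizers of mass $m$, one with $B\le a$ and one with $B\ge b$. Take two such triples with $t\ge t'$. Choose a minimizer $\psi$ for the first with $B(\psi)\ge b$, and a minimizer $\psi'$ for the second with $B(\psi')\le a$. Testing each against the other and adding gives
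$$(b-a)(t-t')\le(\mu-\mu')(m-m')\le\tfrac14(s-s')^2,\qquad s=\mu+m,\quad s'=\mu'+m'.$$
As $s$ ranges over a unit interval, the values of $t$ can therefore be covered, for each $n$, by $n$ sets of diameter at most $Cn^{-2}$. The set $Z$ is a countable union of such sets of values. ∎

## 3. Vortex transitions

Let Assumption 2.1 hold, and put $D_\mu=\{U<\mu\}$, $\Gamma_\mu=\partial D_\mu$ and $R=\mu^{1/q}$. For large $\mu$, the curve $\Gamma_\mu$ is a $C^2$ radial graph depending continuously on $\mu$. On it $|x|\asymp R$, $|\nabla U|\asymp R^{q-1}$ and $x\cdot\mathbf n\asymp R$, where $\mathbf n$ is the outer normal. Hence $|D_\mu|\asymp R^2$, and $\Gamma_\mu$ has length $\asymp R$.

**Theorem 3.1 (Vortex number).** *There is $\mu_0$ such that, for $\mu\ge\mu_0$, no $\phi\in\mathcal A_\mu$ vanishes on $\Gamma_\mu$. The vortex number $n_v(\phi):=\deg(\phi/|\phi|,\Gamma_\mu)$ satisfies, uniformly in $\phi\in\mathcal A_\mu$,*
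$$n_v(\phi)=\frac\Omega\pi|D_\mu|+o\big(R^{(q+2)/3}\big)\qquad\text{as }\mu\to\infty.\tag{3.1}$$

For $V=\frac12|x|^2$ this reads $n_v=\frac{2\Omega}{1-\Omega^2}\mu+o(\mu^{2/3})$, in line with the linear growth computed in [17, Section 5.3].

We call $\mu\ge\mu_0$ a *transition point* if $n_v$ is not constant on $\mathcal A_\mu$.

**Theorem 3.2 (Infinitely many transitions).** *Let $\kappa=\frac{4(q-1)}{3q}$ and $\varepsilon>0$. For every sufficiently large $\mu$, the interval $[\mu,\mu+\varepsilon\mu^\kappa]$ contains a transition point.*

Both theorems come from a blow-up at $\Gamma_\mu$. We begin with the limit problem.

### 3.1. The limit problem at the edge

Call $u\in H^1_{\rm loc}(\mathbb R^2;\mathbb C)$ *minimal* if, on every disc, it minimizes
$$\int\Big(\tfrac12|\nabla u|^2-y_1|u|^2+\tfrac2{p+1}|u|^{p+1}\Big)\,dy$$
among functions with the same boundary values. Such a function is a $C^2$ solution of
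$$-\tfrac12\Delta u-y_1u+|u|^{p-1}u=0.\tag{3.2}$$
By Lemma A.2, (3.2) has a positive increasing solution $h=h(y_1)$ such that $|u|\le h$ for every entire solution $u$. With $k=h'/h$ and $t^+=\max(t,0)$, it satisfies
$$h(t)^{p-1}\asymp1+t^+\quad(t\ge-2),\qquad \frac c{1+t^+}\le k(t)\le C(1+|t|)\quad(t\in\mathbb R).\tag{3.3}$$
For $p=3$, $h$ is a rescaled and reflected Hastings–McLeod solution [10].

**Proposition 3.3 (Liouville theorem).** *For every $p>1$, each minimal $u$ equals $e^{i\alpha}h(y_1)$ for some $\alpha\in\mathbb R$.*

Fix a minimal $u$ and put
$$w=u/h,\qquad g(w)=\tfrac12|\nabla w|^2+h^{p-1}P(w).$$
Then $|w|\le1$. By (2.1), $w$ minimizes $\int h^2g$ on every disc. Identifying $\mathbb C$ with $\mathbb R^2$, we have
$$-\Delta w-2k\,\partial_1w+h^{p-1}\nabla P(w)=0.\tag{3.4}$$
By (3.3) and interior estimates on discs of radius $(1+|y_1|)^{-1}$,
$$|\nabla w(y)|\le C(1+|y_1|).\tag{3.5}$$

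Minimality gives a much better bound on average. The proof adapts the averaged projection of Hardt, Kinderlehrer and Lin [9] and combines it with hole filling.

**Lemma 3.4.** *If $y_1=r\ge2$, then $\int_{B_{r/4}(y)}g(w)\le C(\log r)^3$, with $C=C(p)$.*

*Proof.* All discs are centred at $y$. Put $I(s)=\int_{B_s}g(w)$. On $B_{r/2}$ we have $h\asymp h(r)$ and $h^{p-1}\asymp r$. By (3.5), $I(r/2)\le Cr^4$.

Let $r/4\le s<s+\tau\le r/2$ and $\Sigma=B_{s+\tau}\setminus B_s$. Choose a Lipschitz function $0\le\eta\le1$ with $\eta=1$ on $B_s$, $\eta=0$ outside $B_{s+\tau}$, and $|\nabla\eta|\le1/\tau$.

For $a\in\mathbb C$ with $|a|<1/2$, let $T_a(z)=(z-a)/(1-\bar az)$. This map and its inverse are $3$-Lipschitz on the closed unit disc and preserve the unit circle. Also $|T_a(z)|\ge\frac23|z-a|$ there. With $\delta=r^{-2}$, define
$$v=(1-\eta)w+\eta,\qquad\lambda=(1-\eta)\max\{|T_a(w)|,\delta\}+\eta,\qquad w_a=T_a^{-1}\left(\frac{\lambda\,T_a(v)}{\max\{|T_a(v)|,\delta\}}\right).$$
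Then $|w_a|\le1$, $w_a=1$ on $B_s$, and $w_a=w$ outside $B_{s+\tau}$. On $\Sigma$,
$$|\nabla w_a|\le C\,\frac{|\nabla w|+\tau^{-1}}{\max\{|v-a|,\delta\}},\qquad 1-|w_a|\le C(1-|w|)+C\,\mathbf 1_{\{|v-a|<2\delta\}}.$$
Averaged over $|a|<1/2$, the quantity $\max\{|v-a|,\delta\}^{-2}$ is at most $C\log r$, and the indicator is at most $C\delta^2$. So for some $a$,
$$\int_\Sigma g(w_a)\le C\log r\,\Big(\int_\Sigma g(w)+\frac{|\Sigma|}{\tau^2}\Big)+Cr\delta^2|\Sigma| .$$
We have $|\Sigma|\le\pi r\tau$, and the weight $h^2$ is comparable to a constant on $B_{r/2}$. Minimality therefore gives
$$I(s)\le\Lambda\big(I(s+\tau)-I(s)+r/\tau\big),\qquad\Lambda=C\log r .$$

Take $\tau=r/(4n)$ with $n\in\mathbb N$. Then $I(s)\le\frac\Lambda{1+\Lambda}I(s+\tau)+4n$, and $n$ iterations yield
$$I(r/4)\le Cr^4e^{-n/(1+\Lambda)}+4n(1+\Lambda).$$
The choice $n=\lceil4(1+\Lambda)\log r\rceil$ proves the lemma. ∎

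*Proof of Proposition 3.3.* Let $\nu=\min\{1,\frac{p-1}2\}$, so that $h^\nu\le C(1+y_1^+)^{1/2}$. Write $g=g(w)$. For a compactly supported Lipschitz function $\zeta$, take the real scalar product of (3.4) with $\zeta h^\nu\partial_1w$ and integrate by parts. This gives
$$\int\zeta h^\nu k\Big(\nu g+(2-\nu)|\partial_1w|^2+(p-1)h^{p-1}P(w)\Big)=\int h^\nu\Big(\sum_{l=1}^2\partial_l\zeta\;\partial_lw\cdot\partial_1w-g\,\partial_1\zeta\Big).$$
By (3.3) and (3.5), all factors not involving $\zeta$ grow at most polynomially. The identity therefore extends to $\zeta=e^{-|y|/K}$, $K>0$. The three terms on the left are nonnegative, so the lower bound on $k$ gives
$$\int\frac{\zeta h^\nu g}{1+y_1^+}\le\frac{C_0}K\int\zeta h^\nu g<\infty .$$
Let $c_0=1/(4C_0)$ and $K\ge2/c_0$. The contribution of $\{y_1\le c_0K\}$ to the right side is at most half the left side. Hence
$$\int\frac{\zeta h^\nu g}{1+y_1^+}\le\frac{2C_0}K\int_{\{y_1>c_0K\}}\zeta h^\nu g.\tag{3.6}$$

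Tile the half-plane $\{y_1\geq c_0K\}$ by the squares $[r_n,2r_n]\times[lr_n,(l+1)r_n]$, where $r_n=2^nc_0K$, $n\ge0$ and $l\in\mathbb Z$. Each square is covered by $16$ discs of the type in Lemma 3.4, and on it $|y|\ge cr_n(1+|l|)$. So the right side of (3.6) is at most
$$\frac CK\sum_{n,l}e^{-c2^n(1+|l|)}\,r_n^{1/2}(\log r_n)^3\le CK^{-1/2}\big(\log (2+K)\big)^3 .$$
Letting $K\to\infty$ and using monotone convergence, we find $g\equiv0$. Thus $w$ is a constant of modulus one. ∎

### 3.2. Back to the ground states

**Lemma 3.5.** *For $x\in\Gamma_\mu$ let $\ell=|\nabla U(x)|^{-1/3}$. As $\mu\to\infty$, uniformly in $x\in\Gamma_\mu$ and $\phi\in\mathcal A_\mu$,*
$$\ell^{2/(p-1)}|\phi(x)|\to h(0)>0,\qquad\ell\,\frac{|\mathbf j(\phi)(x)|}{|\phi(x)|^2}\to0 .$$

*Proof.* Take any $\mu_n\to\infty$, $x_n\in\Gamma_{\mu_n}$ and $\phi_n\in\mathcal A_{\mu_n}$. It suffices to prove the limits along a subsequence. Let $O_n$ be the rotation taking $(1,0)$ to $-\nabla U(x_n)/|\nabla U(x_n)|$, and set
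$$u_n(y)=\ell_n^{2/(p-1)}e^{-i\ell_nA(x_n)\cdot O_ny}\,\phi_n(x_n+\ell_nO_ny).$$
The field $A$ is linear and commutes with rotations. Hence $u_n$ minimizes, on every disc and for its own boundary values,
$$\int\Big(\tfrac12|(\nabla-i\ell_n^2A(y))u|^2+U_n|u|^2+\tfrac2{p+1}|u|^{p+1}\Big),\qquad U_n(y)=\ell_n^2\big(U(x_n+\ell_nO_ny)-\mu_n\big).$$
On compact sets $U_n=-y_1+O(\ell_n^4R_n^{q-2})$, and $\ell_n^4R_n^{q-2}\asymp\ell_n/R_n\to0$. Also $\ell_n\to0$.

Kato's inequality gives $-\frac12\Delta|u_n|+U_n|u_n|+|u_n|^p\le0$. By Lemma A.1(ii), the $u_n$ are locally uniformly bounded. By elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to some $u$. Comparing $u_n$ with $u_n+\varphi$, for $\varphi\in H^1_0$ of a disc, and passing to the limit shows that $u$ is minimal.

Proposition 3.3 gives $u=e^{i\alpha}h$. Thus $|u_n(0)|\to h(0)$ and $\operatorname{Im}(\bar u_n\nabla u_n)(0)\to0$, which are the two assertions. ∎

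*Proof of Theorem 3.1.* Non-vanishing is the first limit in Lemma 3.5. The gradient of the phase of $\phi$ is $A+\mathbf j(\phi)/|\phi|^2$, and $\operatorname{curl}A=2\Omega$. The second limit gives
$$2\pi n_v(\phi)=2\Omega|D_\mu|+\oint_{\Gamma_\mu}\frac{\mathbf j(\phi)}{|\phi|^2}\cdot dx=2\Omega|D_\mu|+o\big(R\cdot R^{(q-1)/3}\big).\qquad∎$$

*Proof of Theorem 3.2.* Put $\mu'=\mu+\varepsilon\mu^\kappa$. Since $q\le4$, we have $\kappa\le1$ and $\mu'\asymp\mu$. The coarea formula gives
$$|D_{\mu'}|-|D_\mu|\ge c_\varepsilon\,\mu^\kappa R^{2-q}=c_\varepsilon R^{(q+2)/3}.$$
By (3.1), for large $\mu$ every vortex number on $\mathcal A_{\mu'}$ exceeds every vortex number on $\mathcal A_\mu$.

Suppose that $[\mu,\mu']$ contains no transition point. Then $n_v$ takes a single value $N(s)$ on $\mathcal A_s$ for each $s\in[\mu,\mu']$. Let $s_n\to s$. By Lemma 2.2, ground states at $s_n$ converge locally uniformly, along a subsequence, to some $\phi\in\mathcal A_s$. This $\phi$ has no zero on $\Gamma_s$, and $\Gamma_{s_n}\to\Gamma_s$ as radial graphs. So $N(s_n)=N(s)$ for large $n$ in the subsequence. Thus $N$ is continuous and integer valued, contradicting $N(\mu')>N(\mu)$. ∎

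## 4. Non-equivalence for generic potentials

Let $W_1,W_2,\dots\in C_b^2$ satisfy $\sum_l\|W_l\|_{C^2_b}<\infty$. Assume that the only $\sigma\in L^1(\mathbb R^2)$ with $\int W_l\sigma=0$ for all $l$ is $\sigma=0$. For example, one may take small nonzero multiples of $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$, $\xi\in\mathbb Q^2$, and the sum of the norms can be made as small as we wish. Put
$$V_{\mathbf t}=V+\sum_lt_lW_l,\qquad\mathbf t\in[-1,1]^{\mathbb N},$$
and give $[-1,1]^{\mathbb N}$ the product of the uniform probability measures.

**Theorem 4.1 (Generic non-equivalence).** *Let $p>1$ and let $(V,\Omega)$ satisfy Assumption 2.1. For almost every $\mathbf t$, the problem with potential $V_{\mathbf t}$ has the following properties.*

1. *For every $\mu$, two elements of $\mathcal A_\mu$ with the same mass differ by a constant phase.*
2. *At every transition point $\mu$ there is a mass gap with both endpoints in $\mathcal N_\mu$.*
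3. *There are infinitely many such gaps, pairwise disjoint and tending to infinity. No energy ground state with mass in one of them is an action ground state, for any chemical potential.*

*If Assumption 2.1 holds for all $\Omega$ in an open interval $J$, then for almost every $\mathbf t$ these properties hold for almost every $\Omega\in J$.*

A perturbation of the potential sees only the density. We therefore first show that, under rotation, the density determines the state.

**Lemma 4.2.** *Let $d=2$ and $\Omega>0$. If $\phi_1,\phi_2\in X\setminus\{0\}$ solve (1.2) with the same $\mu$ and $|\phi_1|=|\phi_2|$, then $\phi_2=e^{i\alpha}\phi_1$ for some $\alpha\in\mathbb R$.*

*Proof.* Write $\sigma=|\phi_1|^2$ and $\mathbf j_l=\mathbf j(\phi_l)$. The currents are $C^1$, integrable and divergence free. On $\{\sigma>0\}$, the polar form of $\phi_l$ and equation (1.2) give
$$\operatorname{curl}\frac{\mathbf j_l}\sigma=-2\Omega,\qquad\frac{|\mathbf j_l|^2}{2\sigma^2}=\frac{\Delta\sqrt\sigma}{2\sqrt\sigma}+\mu-U-\sigma^{(p-1)/2}.$$
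Hence $\mathbf j_1+\mathbf j_2\not\equiv0$ and $(\mathbf j_1+\mathbf j_2)\cdot(\mathbf j_2-\mathbf j_1)=0$.

Write $\mathbf j_1+\mathbf j_2=\nabla^\perp\Phi$, where $\Phi\in C^2(\mathbb R^2)$ is nonconstant and $\nabla\Phi\in L^1$. By Sard's theorem and the coarea formula, some nonempty level set of $\Phi$ is regular and has finite length. A noncompact component would be unbounded and so have infinite length. Its components are therefore simple closed curves.

Take a neighbourhood $\mathcal T$ of one component in which $\nabla\Phi\ne0$ and which is foliated by closed curves $\gamma_s\subset\{\Phi=s\}$, with $s$ in an interval. Since the currents vanish where $\sigma$ does, $\sigma>0$ on $\mathcal T$.

On $\mathcal T$, the unimodular function $z=\phi_2/\phi_1$ satisfies $\sigma\nabla z=iz(\mathbf j_2-\mathbf j_1)$. By the orthogonality above, $z$ is constant on each $\gamma_s$. So $z=e^{i\chi(\Phi)}$ with $\chi$ real and $C^1$, and $\mathbf j_2-\mathbf j_1=\sigma\chi'(\Phi)\nabla\Phi$. The field $\mathbf j_2-\mathbf j_1$ is divergence free in the whole plane, so its flux through $\gamma_s$ vanishes:
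$$\chi'(s)\oint_{\gamma_s}\sigma|\nabla\Phi|=0 .$$
Thus $z$ equals a constant $e^{i\alpha}$ on $\mathcal T$.

Finally, $\phi_2-e^{i\alpha}\phi_1$ lies in the kernel of the linear operator $-\frac12\Delta-\Omega L_z+V+\sigma^{(p-1)/2}-\mu$, whose coefficients are locally bounded. It vanishes on an open set, and hence everywhere by unique continuation. ∎

*Proof of Theorem 4.1.* Let $Z_l$ be the set of $\mathbf t$ for which some $\mathcal A_\mu$ contains $\phi,\psi$ with
$$M(\phi)=M(\psi),\qquad\int W_l\big(|\phi|^2-|\psi|^2\big)\ne0 .$$
If we also require that $|\mu|\le n$ and that the last integral have modulus at least $1/n$, we obtain a closed set by Lemma 2.2. So $Z_l$ is a Borel set.

Freeze all coordinates except $t_l$. Lemma 2.4, with $B(\phi)=\int W_l|\phi|^2$, shows that the corresponding section of $Z_l$ is null. By Fubini's theorem, $\bigcup_lZ_l$ is null.

Let $\mathbf t\notin\bigcup_lZ_l$. Two elements of any $\mathcal A_\mu$ with equal mass then have equal density. Lemma 4.2 gives (1).

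Let $\mu$ be a transition point. The function $n_v$ is locally constant on the compact set $\mathcal A_\mu$. Its level sets therefore split $\mathcal A_\mu$ into finitely many nonempty compact classes, and there are at least two of them. A constant phase does not change $n_v$, so by (1) the images of these classes under $M$ are disjoint. Hence $\mathcal N_\mu$ is disconnected, and Lemma 2.3 gives (2).

The pair $(V_{\mathbf t},\Omega)$ satisfies Assumption 2.1. Property (3) thus follows from (2), Theorem 3.2 and Lemma 2.3.

For the last assertion, the exceptional set of pairs $(\Omega,\mathbf t)$ is Borel by the same argument, and Fubini's theorem applies again. ∎

**Corollary 4.3.** *Let $(V,\Omega)$ satisfy Assumption 2.1. The set of $W$ for which (1.4) fails for the potential $V+W$ is open and dense in $C_b^2$. The set of $W$ for which $(0,\infty)\setminus\mathcal N$ is unbounded is a dense $G_\delta$.*

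*Proof.* For an integer $N\ge0$, let $\mathcal O_N$ be the set of $W$ for which some $m>N$ is missing from $\mathcal N$. It is dense by Theorem 4.1, applied to $V+W$ with $\sum_l\|W_l\|_{C^2_b}$ small.

To see that it is open, let $m$ be missing for $W$. Suppose that $W^{(n)}\to W$, and that $V+W^{(n)}$ has an action ground state of mass $m$ and chemical potential $\mu_n$. The $\mu_n$ are bounded below, since the lowest linear eigenvalues are. Choose $\bar\mu$ with $\min\mathcal N_{\bar\mu}>m$ for $V+W$. By Lemma 2.2 the same holds for $V+W^{(n)}$ when $n$ is large, so $\mu_n\le\bar\mu$ by Lemma 2.3. Lemma 2.2 now produces an action ground state of mass $m$ for $V+W$, a contradiction.

The two sets in the statement are $\mathcal O_0$ and $\bigcap_N\mathcal O_N$. Baire's theorem completes the proof. ∎

**Remark 4.4.** For $\Omega=0$, (1.4) holds for every confining potential [17], so rotation is essential here. By (1.3), property (1) also shows that, almost surely, the energy ground state is unique up to a phase for every $m\in\mathcal N$.

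## 5. Harmonic potential

In this section $V=\frac12|x|^2$ on $\mathbb R^d$ and $0\le\Omega<1$, so that $\lambda_0=d/2$. The potential is not perturbed.

### 5.1. Slow rotation

**Theorem 5.1.** *For every $d\ge2$ and every admissible $p$, there is $\Omega_1>0$ such that a mass gap exists for all $\Omega\in(0,\Omega_1)$ outside a set of Hausdorff dimension at most $1/2$.*

For $\Omega=0$ and $\mu>d/2$, the action ground states form a single circle $\mathcal C_\mu=\{e^{i\alpha}f_\mu:\alpha\in\mathbb R\}$ with $f_\mu>0$ [17, Section 3], [16]. By rearrangement, $f_\mu$ is radial and nonincreasing. It is smooth and decays rapidly together with its derivatives. It depends continuously on $\mu$ in $X$ by Lemma 2.2, and the equation at the origin gives $f_\mu^{p-1}\le\mu$.

Being radial, $f_\mu$ solves (1.2) for every $\Omega$. The next two lemmas show that it stops being a global minimizer while it is still nondegenerate.

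**Lemma 5.2.** *Let $(\Omega_n,\mu_n)\to(\Omega,\mu)$, where $\mu>d/2$ and $4\Omega^2(1+\mu)<1$. If action ground states $\phi_n$ for $(\Omega_n,\mu_n)$ converge in $X$ to an element of $\mathcal C_\mu$, then $\phi_n\in\mathcal C_{\mu_n}$ for large $n$.*

*Proof.* Write $f=f_\mu$ and $r=|x|$. Let $Q_\pm$ be the quadratic forms of
$$H_-=-\tfrac12\Delta+V-\mu+f^{p-1},\qquad H_+=H_-+(p-1)f^{p-1}.$$
Then $Q_-(b)=\frac12\int f^2|\nabla(b/f)|^2$, and $Q_+$ is positive definite. For real $a,b$, the second-order term of $S_\mu(f+a+ib)$ is
$$Q(a,b)=Q_+(a)+Q_-(b)-2\Omega\int a\,\partial_\theta b .$$

The function $r^{d-1}e^{-r^2/2}(f'+rf)$ vanishes at $0$ and at $\infty$. Its derivative is
$$2r^{d-1}e^{-r^2/2}f\,\big(f^{p-1}-\mu+\tfrac d2\big),$$
where the last factor is nonincreasing. The function is therefore nonnegative, that is, $0\le-f'\le rf$.

On the orthogonal complement of the radial functions, the lowest eigenvalue of $H_+$ has an eigenfunction $\chi(r)x_1/r$ with $\chi>0$. Differentiating the equation for $f$ gives $H_+(-\partial_1f)=x_1f$. Pairing this with the eigenfunction and using $0\le-f'\le rf$ shows that the eigenvalue is at least $1$.

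Let $a_\perp$ be the nonradial part of $a$. Then
$$\tfrac12\|ra_\perp\|_2^2\le Q_+(a_\perp)+\mu\|a_\perp\|_2^2\le(1+\mu)Q_+(a),\qquad\tfrac12\|r^{-1}\partial_\theta b\|_2^2\le Q_-(b).$$
Since $\int a\,\partial_\theta b=\int a_\perp\partial_\theta b$, it follows that
$$Q(a,b)\ge\big(1-2\Omega\sqrt{1+\mu}\big)\big(Q_+(a)+Q_-(b)\big).$$
Thus $Q$ is positive definite on $Y=\{\phi\in X:\operatorname{Im}\int f\phi=0\}$. It is a compact perturbation of a coercive form, so it is coercive on $Y$.

The action is $C^2$ on $X$. For large $n$, the action with parameters $(\Omega_n,\mu_n)$ is therefore strictly convex on a fixed ball of $Y$ around $f$. Both $f_{\mu_n}$ and a suitable phase multiple of $\phi_n$ are critical points in that ball, so they coincide. ∎

**Lemma 5.3.** *There is $C=C(d,p)$ such that $f_\mu\notin\mathcal A_\mu$ whenever $\mu\ge C$ and $\Omega>C\mu^{-3/4}$.*

*Proof.* Write $f=f_\mu$ and $\beta=\frac2{p-1}+\frac d2$. Test the non-rotating action with $\epsilon\mu^{1/(p-1)}\chi(x/\sqrt\mu)$, where $0\ne\chi\in C_c^\infty(B_1)$ is real and $\epsilon$ is small and fixed. For large $\mu$ this gives $-\mu M(f)\le S_\mu(f)\le-c\mu^{\beta+1}$. Hence $M(f)\ge c\mu^\beta$.

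Let $\varrho=(x_1^2+x_2^2)^{1/2}$, $w=\min\{\sqrt\mu\,\varrho,1\}e^{i\theta}$ and $G=\min\{\mu,\varrho^{-2}\}$. By (2.1) and $f^{p-1}\le\mu$,
$$S_\mu(fw)-S_\mu(f)=\int f^2\Big(\tfrac12|\nabla w|^2+f^{p-1}P(w)-\Omega|w|^2\Big)\le C\int f^2G-\Omega M(f).$$
Now $G\le\mu^{1/8}\varrho^{-7/4}$, and the mean of $\varrho^{-7/4}$ over the sphere of radius $r$ is $Cr^{-7/4}$. Splitting the integral at $r=\sqrt\mu$, we obtain
$$\int f^2G\le C\mu^{1/8}\mu^{-7/8}\big(\mu^\beta+M(f)\big)\le C\mu^{-3/4}M(f).$$
The lemma follows. ∎

*Proof of Theorem 5.1.* Apply Lemmas 2.2 and 5.2 with $\mu=d$ and $\Omega_n\to0$. They show that $f_d\in\mathcal A_d$ for all small $\Omega$.

Put $\mu_1=1/(8\Omega^2)$. For small $\Omega$ we have $\mu_1>d$ and $4\Omega^2(1+\mu_1)<1$, while $f_{\mu_1}\notin\mathcal A_{\mu_1}$ by Lemma 5.3. By Lemma 2.2 there is a largest $\mu_*\in[d,\mu_1]$ with $f_{\mu_*}\in\mathcal A_{\mu_*}$, and $\mu_*<\mu_1$.

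Let $\mathcal K=\mathcal A_{\mu_*}\setminus\mathcal C_{\mu_*}$. By Lemmas 2.2 and 5.2, $\mathcal K$ is compact. It is nonempty, because by Lemma 5.2 it contains every limit of ground states as $\mu\downarrow\mu_*$.

Each $\psi\in\mathcal K$ has a strictly larger non-rotating action than $f_{\mu_*}$, but the same rotating action. Hence $L(\psi)>0=L(f_{\mu_*})$.

Apply Lemma 2.4 with $F$ the non-rotating energy, $t=\Omega$ and $B=-L$. For $\Omega$ outside a set of dimension at most $1/2$, we get $M(f_{\mu_*})\notin M(\mathcal K)$. Then $\mathcal N_{\mu_*}=\{M(f_{\mu_*})\}\cup M(\mathcal K)$ is disconnected, and Lemma 2.3 applies. ∎

### 5.2. Fast rotation

**Theorem 5.4.** *Let $p=3$, $d\in\{2,3\}$ and $0<\varepsilon<2-\sqrt2$. For all $\Omega<1$ sufficiently close to $1$, no energy ground state whose mass $m$ satisfies*
$$2+\sqrt2+\varepsilon\le\frac m{(2\pi)^{d/2}(1-\Omega)}\le4$$
*is an action ground state.*

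Let $H_0=-\frac12\Delta+V-\frac d2$ and $H_1=H_0-L_z$. Both operators are nonnegative. The kernel of $H_1$ consists of the $L^2$ functions $F(x_1+ix_2)e^{-|x|^2/2}$ with $F$ entire. We use the following known inequality: if $u\in X\cap\ker H_1$ and $M(u)=1$, then
$$(2\pi)^{d/2}\|u\|_4^4+\tfrac12L(u)\ge1.\tag{5.1}$$
For $d=2$ it is contained in Schwinte [20, Theorem 1.2], and an earlier form is due to Lewin and Seiringer [15]. The case $d=3$ follows by integrating out the Gaussian in $x_3$.

*Proof of Theorem 5.4.* Put $\delta=1-\Omega$, $c_d=(2\pi)^{d/2}$, $m=c_d\delta s$ and $\mathcal E(m)=\min_{M=m}E$. Then
$$\mathcal F_\delta(s):=\frac{\mathcal E(m)-\frac d2m}{c_d\delta^2}=s\min_{M(u)=1}\Big(\frac\Omega\delta\langle u,H_1u\rangle+\langle u,H_0u\rangle+\frac s2c_d\|u\|_4^4\Big).\tag{5.2}$$
Testing with normalized multiples of $e^{-|x|^2/2}$ and $(x_1+ix_2)e^{-|x|^2/2}$ gives
$$\mathcal F_\delta(s)\le\min\{s^2/2,\ s+s^2/4\}.$$
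Let $s_-=2+\sqrt2$ and $s_+=2+2\sqrt2$. The line $s\mapsto s_-s-s_-^2/2$ meets the first parabola at $s_-$ and the second at $s_+$.

Suppose the theorem is false. Then there are $\delta_n\to0$ and $s_n\to s$ in $[s_-+\varepsilon,4]$ such that $m_n=c_d\delta_ns_n$ is the mass of an action ground state at speed $1-\delta_n$, with some chemical potential $\mu_n$. Minimality gives $\mathcal E(m)\ge\mathcal E(m_n)+\mu_n(m-m_n)$ for all $m>0$. So $\mathcal F_{\delta_n}$ has a supporting line at $s_n\in(s_-,s_+)$. Comparing at $s_\pm$, we get
$$\mathcal F_{\delta_n}(s_n)\le s_-s_n-s_-^2/2.\tag{5.3}$$

The corresponding minimizers $u_n$ in (5.2) are bounded in $X$ and satisfy $\langle u_n,H_1u_n\rangle\to0$. A weak limit $u$ has mass one and lies in $\ker H_1$, so $\langle u,H_0u\rangle=L(u)\ge0$. Along the subsequence, $s\le4$ and (5.1) give
$$\liminf_n\mathcal F_{\delta_n}(s_n)\ge s\Big(L(u)+\frac s2c_d\|u\|_4^4\Big)\ge\frac{s^2}2 .$$
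Together with (5.3) this yields $(s-s_-)^2\le0$, a contradiction. ∎

## 6. Conclusion

The complete equivalence of action and energy ground states does not extend to the rotating defocusing equation. In the plane, under Assumption 2.1, the vortex number of the action ground states jumps infinitely often at every nonzero speed. For generic potentials each of these jumps opens a mass gap. For the exact harmonic potential, gaps exist in the slow and fast regimes of Section 5.

Two questions are not settled here. First, for a prescribed potential and speed, such as $V=\frac12|x|^2$ with $\Omega=\frac12$, Theorem 3.2 gives infinitely many transitions, but we have not shown that the coexisting states have different masses. Second, our proof of infinitely many transitions does not cover $d\ge3$ or growth faster than quartic.

## Appendix A. The edge profile

Subsolutions below are nonnegative, continuous and in $H^1_{\rm loc}$. The first lemma is classical, and part (ii) is the Keller–Osserman bound.

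**Lemma A.1.** *Let $v$ be a subsolution of $-\frac12\Delta v+c(y)v+v^p=0$ in a disc $B$, with $c$ bounded.*

*(i) If $\bar v\in C^2(B)$ is a positive supersolution and $\limsup v/\bar v\le1$ at $\partial B$, then $v\le\bar v$.*

*(ii) If $B=B_1(y_0)$ and $v$ is bounded, then $v(y_0)^{p-1}\le C_p(1+\sup_B(-c)^+)$.*

*Proof.* The quotient $z=v/\bar v$ satisfies $-\frac12\operatorname{div}(\bar v^2\nabla z)+\bar v^{p+1}(z^p-z)\le0$. Testing with $(z-1-\epsilon)^+$ for $\epsilon>0$ proves (i). For (ii), apply (i) with $\bar v=K(1-|y-y_0|^2)^{-2/(p-1)}$, which is a supersolution when $K^{p-1}=C_p(1+\sup_B(-c)^+)$. ∎

**Lemma A.2.** *Equation (3.2) has a positive solution $h(y_1)$ that satisfies (3.3) and dominates every entire subsolution. In particular, $|u|\le h$ for every entire complex solution $u$.*

*Proof.* By Lemma A.1(ii), all entire subsolutions are bounded on $\partial B_n$ by a common constant $K_n>0$. Minimization gives a positive solution $h_n$ in $B_n$ with boundary value $K_n$. By Lemma A.1, the $h_n$ dominate all entire subsolutions and are locally bounded uniformly in $n$. A subsequence therefore converges to a solution $h$ that is the largest entire subsolution. The bound $|u|\le h$ follows from Kato's inequality.

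For $s\ge0$ and $s'\in\mathbb R$, the translate $h(y_1-s,y_2-s')$ is a subsolution. So $h=h(t)$ depends only on $t=y_1$ and is nondecreasing. It solves
$$h''=2(h^{p-1}-t)h .$$
For $t>3$, the function $(t-3)^{1/(p-1)}\cos(y_1-t)$ on $\{|y_1-t|<\pi/2\}$, extended by zero, is a subsolution. With Lemma A.1(ii) this gives
$$t-3\le h(t)^{p-1}\le C(1+t^+).$$
Uniqueness for the ODE gives $h>0$. The first estimate in (3.3) follows.

*Lower bound on $k$.* For $t\le-1$ we have $h''\ge2h$. Since $h$ is bounded and monotone there, $h(-\infty)=0$. The function $(h')^2-2h^2$ is nondecreasing on $(-\infty,-1]$ and has nonnegative lower limit at $-\infty$. So $k\ge\sqrt2$ there.

For $t\ge-1$, note that $z=h'\ge0$ solves $-\frac12z''+(ph(s)^{p-1}-s)z=h(s)$. On $[t-1,t+1]$ this implies $-\frac12z''+\Lambda z\ge h(t-1)$, with $\Lambda=C(1+t^+)$. Comparison with $\frac{h(t-1)}{1+\Lambda}\big(1-(s-t)^2\big)$ gives
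$$h'(t)\ge\frac{h(t-1)}{1+\Lambda}\ge\frac{c\,h(t)}{1+t^+}.$$

*Upper bound on $k$.* We have $k'=h''/h-k^2$ and $|h''/h|\le C(1+|t|)$. Suppose that $k(t)>2$ and $k(t)^2>2\max_{[t-1,t]}|h''/h|$. Then $k$ increases as we move left from $t$, and $k'\le-k^2/2$ on $[t-1,t]$. This forces $1/k(t-1)\le1/k(t)-1/2<0$, which is impossible. Hence $k(t)\le C(1+|t|)^{1/2}$. ∎
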